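# Minimization of Quadratic Binary Functional with Low-Rank Connection Matrix Having Few Concave Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We call a set of spins concave when the quadratic form of the connection matrix is negative on every nonzero $\{0,\pm1\}$-vector supported in this set. Suppose an $(N\times N)$-matrix has rank $r$ and $C$ concave sets. We find the exact ground state of the corresponding binary functional, in any external field, in time polynomial in $N^r$, $C$ and the input length. This covers additive matrices, positive semidefinite matrices of fixed rank, the two classes of Çela, Klinz and Meyer, and matrices belonging to none of these classes. Under the Exponential Time Hypothesis, the dependence on $r$ and on $C$ is optimal up to constant factors in the exponents. We also determine which hereditary classes of matrices have only polynomially many ground states as the field ranges over the column space.

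## 1 Introduction

We consider the problem of finding a *ground state* of $N$ interacting spins, that is, a configuration $s=(s_1,\dots,s_N)$ of least energy:

$$E(s)=-\frac{F(s)}{2N}\longrightarrow\min,\qquad F(s)=(Ks,s)+2(h,s),\qquad s_i=\pm1. \tag{1}$$

Here $K$ is a symmetric connection matrix and $h$ is an external field. The diagonal of $K$ only shifts the energy, but it affects the rank $r$ of $K$. As is usual for low-rank problems, we regard the diagonal as given. All data are rational, and $L$ denotes their binary length.

Litinskii [1] solved (1) for $h=0$ and *additive* matrices $K_{ij}=a_i+a_j$. If $a_1<\dots<a_N$, a ground state is found in a short list: it has $-1$ in the first $k$ places and $+1$ in the others. He also described how the ground state moves along this list when every $a_i$ is replaced by $a_i-t$. An additive matrix has rank at most two. Low rank alone does not explain this solution, since (1) is NP-hard already for $r=1$.

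Several other cases of fixed rank are known to be polynomial. These are positive semidefinite matrices [2] (see [3] for a recent account), bipartite problems [4], and matrices with nonnegative diagonal, for which (1) is equivalent to the continuous problem solved in [5].

The closest work is that of Çela, Klinz and Meyer [6], who found two classes allowing a negative diagonal. In our sign convention, the first is defined by a hypergraph with polynomially many stable sets, such that the form is positive on all $\pm1$-vectors supported on any edge. The second is defined by a partition of the spins into a small number of groups, with $K_{ii}+K_{jj}+2|K_{ij}|>0$ for distinct spins of a group. We take from [6] the idea of restricting local minima by means of directions in which the form has a favorable sign. The same idea is used in integer quadratic programming [7].

We show that all these cases follow from one much weaker condition: the matrix should have few *concave sets*. No partition into groups is needed, a single suitable sign pattern on a set is enough, and the inequalities need not be strict. The main step is a bound on the number of possible ground states, which we obtain from the Borsuk–Ulam theorem.

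Section 2 constructs the ground state. Section 3 gives examples and shows in what sense the result is optimal. The counting bound is proved in the Appendix.

## 2 The Ground State

**1.** We allow linear constraints $Ws=z$, where $W$ is any matrix with $N$ columns. The choice $W=0$ gives problem (1). The choice $W=e^T$, where $e=(1,\dots,1)$, gives minimization over the class $\Sigma_k$ of configurations with exactly $k$ negative spins.

A *move* is a nonzero vector $v\in\{-1,0,1\}^N$ with $Wv=0$. It *applies* to a configuration $s$ if $v_i=s_i$ on the support of $v$. Then $s-2v$ is obtained by flipping the spins of this support, and it satisfies the same constraints as $s$. Expanding (1), we get

$$F(s-2v)-F(s)=4(Kv,v)-4(Ks+h,v). \tag{2}$$

A move is *convex* if $(Kv,v)\ge0$. A set of indices is *concave* if it does not contain the support of any convex move. Let $C$ be the number of concave sets, including the empty set, and let $\omega$ be their largest size. Both depend on $K$ and $W$ only. Subsets of concave sets are concave, so

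$$2^\omega\le C\le (N+1)^\omega. \tag{3}$$

Let $\mathcal M$ be the set of convex moves whose support is a minimal non-concave set. Then $\mathcal M=-\mathcal M$, and a set is concave exactly when it contains the support of no move from $\mathcal M$. A minimal non-concave set is a concave set with one index added. Hence each move in $\mathcal M$ flips at most $\omega+1$ spins, and $|\mathcal M|\le NC\,2^{\omega+1}\le 2NC^2$.

All concave sets, and $\mathcal M$, can be generated in time polynomial in $C$ and $L$. Start from the empty set. For every concave set $A$ already found and every $i\notin A$, examine the $\{0,\pm1\}$-vectors supported in $A\cup\{i\}$. There are at most $3^{\omega+1}\le3C^2$ of them.

**2.** Let $V$ be a subspace of dimension $q$, given by a rational basis, that contains the columns of $K$ and all the fields of interest. For a single field we may take $q\le r+1$. To break ties we use the vector $g=(2,4,\dots,2^N)$, which is orthogonal to no move. Let $U$ be the span of $V$ and $g$.

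We call $s$ a *candidate* if there is $u\in U$ such that

$$(u,v)>0\quad\text{for every } v\in\mathcal M \text{ that applies to } s. \tag{4}$$

Let $h\in V$, so that $u_0=Ks+h\in V$. Suppose every applicable move of at most $\omega+1$ spins strictly increases the energy of $s$. Then (2) gives $(u_0,v)>(Kv,v)\ge0$ for all moves in (4). Thus $s$ is a candidate.

Now, among the maximizers of $F$ subject to $Ws=z$, let $s$ have the largest value of $(g,s)$. For a move in (4), equation (2) gives $(u_0,v)\ge(Kv,v)\ge0$. If $(u_0,v)=0$, then $s-2v$ is also a maximizer, and therefore $(g,v)>0$. So (4) holds with $u=u_0+\varepsilon g$ for small $\varepsilon>0$, and this maximizer is a candidate too.

**3.** The candidates can be built one spin at a time. For $0\le m\le N$, let $\mathcal L_m$ consist of the vectors in $\{\pm1\}^m$ that satisfy (4) for some $u\in U$ when only moves supported in $\{1,\dots,m\}$ are considered. Thus $\mathcal L_N$ is the list of all candidates.

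Deleting the last coordinate of a member of $\mathcal L_m$ gives a member of $\mathcal L_{m-1}$. To obtain $\mathcal L_m$, we therefore test the two extensions of each member of $\mathcal L_{m-1}$. The inequalities (4) are homogeneous, so they may be replaced by $(u,v)\ge1$. Each test is then a linear program with at most $q+1$ unknowns and $2NC^2$ inequalities.

**4.** It remains to bound the length of the lists. This is inequality (5) below, proved in the Appendix. The other assertions of the theorem follow from it and from items 1–3.

**Theorem 1.** *For every $m\le N$,*

$$|\mathcal L_m|\le C^4\,(N+1)^{10(q+1)}. \tag{5}$$

*The list $\mathcal L_N$ can be constructed in time polynomial in $C$, $N^q$ and $L$. For every field $h\in V$ it contains*

*(a) a configuration of least energy subject to $Ws=z$, for every feasible $z$;*

*(b) every strict local minimum of the energy with respect to moves of at most $\omega+1$ spins.*

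*In particular, a ground state in any given field is found in time polynomial in $C$, $N^r$ and $L$, and hence in time $N^{O(r+\omega)}L^{O(1)}$.*

The degrees of these polynomials are absolute constants. The algorithm does not need to know $C$ or $\omega$ in advance.

The substitution $a_i\to a_i-t$ of [1] replaces $K$ by $K(t)=K-2t\,ee^T$, and this makes sense for any matrix. Apply Theorem 1 to $K$ with $W=e^T$. It gives a best configuration $s(k)$ in each class $\Sigma_k$. The term containing $t$ is constant on $\Sigma_k$, so $s(k)$ stays best in its class for all $t$. Its energy is

$$E_k(t)=\frac{2t(N-2k)^2-F(s(k))}{2N},\qquad k=0,\dots,N. \tag{6}$$

Taking the lower envelope of these $N+1$ straight lines, we obtain the following statement.

**Corollary.** *Let $C$ be the number of concave sets of $K$ for $W=e^T$. In any field, a ground state of $K(t)$ for every real $t$, together with all critical values of $t$, can be found in time polynomial in $C$, $N^r$ and $L$.*

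## 3 Examples and Lower Bounds

**Additive matrices.** For $K=ae^T+ea^T$ we have $(Kv,v)=2(a,v)(e,v)$. With $W=e^T$ every move is convex, so $\omega=1$ and $C=N+1$. Condition (4) says that $u_i>u_j$ whenever $s_i=1$ and $s_j=-1$. For distinct $a_i$ and $u$ in the span of $a$ and $e$, this gives the list of [1], up to an overall sign. The Corollary allows an arbitrary field as well.

**Other known classes.** Take $W=0$. If the diagonal of $K$ is nonnegative, then $C=1$. This includes the positive semidefinite and the bipartite cases.

In the first class of [6], every edge supports a convex move, so every concave set is a stable set of the hypergraph. In the second class, any two spins of a group support a convex move, so a concave set contains at most one spin of each group. In both classes $C$ is polynomial in $N$.

**Products of two linear forms.** Let $K_{ij}=a_ib_j+a_jb_i$, where the $a_i$ and $b_i$ are positive and

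$$a_{i+1}\ge2a_i,\qquad b_i\ge2b_{i+1}.$$

For any $i<j<k<l$ put $v=e_i-e_j-e_k+e_l$, where the $e_i$ are the coordinate vectors. Since $a_l>a_j+a_k$ and $b_i>b_j+b_k$,

$$(Kv,v)=2(a,v)(b,v)>0.$$

Hence $\omega\le3$ for $W=e^T$, and the problem is polynomial for all $t$ and $h$.

For large $t$, the form of $K(t)$ is negative on every $\{0,\pm1\}$-vector with $(e,v)\ne0$. On $e_i-e_j$ it equals $2(a_i-a_j)(b_i-b_j)<0$. Thus the diagonal of $K(t)$ is negative, no set can be an edge in the first class of [6], and no two spins can share a group in the second. The entries are also exponentially large, so the pseudo-polynomial algorithm of [6] gives no polynomial bound.

**Matrices with few ferromagnetic cliques.** Let $K$ have fixed rank and zero diagonal, and join $i$ and $j$ when $K_{ij}>0$. On $e_i-e_j$ the form equals $-2K_{ij}$. So for $W=e^T$ every concave set is a clique of this graph. The problem is therefore polynomial in every class $\Sigma_k$ whenever the graph has polynomially many cliques, for example when it has no triangles.

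The graph need not have bounded chromatic number. Index the spins by pairs of integers $1\le x<y\le n$, choose any positive weights $w_{xy}$, and put

$$K_{xy,\,x'y'}=-w_{xy}w_{x'y'}\,[1-2(y-x')^2]\,[1-2(y'-x)^2]\,[(x-x')^2+(y-y')^2].$$

Apart from the weights this is a polynomial of degree six, so the rank is bounded. An entry is positive exactly when $y=x'$ or $y'=x$. This defines the well-known shift graph, which has no triangles and has chromatic number $\lceil\log_2n\rceil$.

Further examples follow directly from the definition. Adding a positive semidefinite matrix never increases $C$. If the spins are divided into blocks, $C$ is at most the product of the numbers of concave sets inside the blocks, whatever the connections between them.

**When a short list exists.** Take $W=0$. Let $\gamma(K)$ be the number of configurations that are the unique ground state for some field in the column space of $K$. A class of symmetric matrices is *hereditary* if it is closed under taking principal submatrices.

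**Theorem 2.** *If $r$ and $\omega$ are both bounded on a hereditary class, then $\gamma(K)$ is bounded on it by a polynomial in $N$. Otherwise the class contains matrices of arbitrarily large order $N$ with $\gamma(K)=2^N$.*

*Proof.* By (3) and Theorem 1, $\gamma(K)\le(N+1)^{4\omega+10(r+1)}$. This gives the first assertion.

A symmetric matrix of rank $r$ has a nonsingular principal submatrix of order $r$. Every field lies in the column space of this submatrix. Any configuration $s^0$ is then the unique ground state in the field $\lambda s^0$ for large $\lambda$.

Next, let $K'$ be the principal submatrix on a concave set of size $\omega$, and let $s^0$ be any configuration on this set. For $h=-K's^0$,

$$F(s)-F(s^0)=(K'(s-s^0),\,s-s^0).$$

This is negative for $s\ne s^0$, since $(s-s^0)/2$ is a move. So again every configuration occurs. If either $r$ or $\omega$ is unbounded, these submatrices prove the second assertion. ∎

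**Running time.** Assume the Exponential Time Hypothesis (ETH). Known lower bounds show that neither $N^r$ nor $C$ can be essentially reduced in Theorem 1.

Das et al. [8] proved that the maximum of $\|Ax\|_2$ over $x\in\{0,1\}^N$, where $A$ has $r$ rows, cannot be found in time $f(r)L^{o(r)}$ for any computable $f$. The substitution $x=(e+s)/2$ turns this into problem (1) with rank at most $r$ and $C=1$.

For $K=-ww^T$ and $h=cw$ we have $F(s)=c^2-((w,s)-c)^2$, so (1) contains Subset Sum with $N$ numbers. The sparsification lemma [9] and the standard reduction from 3-SAT give a $\delta>0$ such that Subset Sum cannot be solved in time $2^{\delta N}L^{O(1)}$. Since $C\le2^N$, time $C^\delta L^{O(1)}$ is impossible even for $r=1$.

## 4 Discussion and Conclusions

The short list of ground states found in [1] does not depend on the special form of additive matrices. Every matrix of bounded rank with polynomially many concave sets has such a list, and the list can be constructed efficiently. It also contains all strict local minima with respect to moves of at most $\omega+1$ spins. For hereditary classes, Theorem 2 shows that bounded rank and bounded size of concave sets are necessary for a short list as well as sufficient.

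Theorem 2 counts ground states and does not assert that all other classes are NP-hard. For instance, the pseudo-polynomial algorithm of [6] handles fixed-rank matrices with small integer data, for which $C$ may grow faster than any polynomial. That algorithm complements ours.

We have not optimized the constants 4 and 10 in (5), and for the previously known classes the specialized algorithms have better running-time bounds. We do not know whether a single ground state can be found in time $f(r,\omega)N^{O(r)}L^{O(1)}$.

## Appendix

Here we prove (5). A family $\mathcal F\subseteq\{\pm1\}^S$ *shatters* a set $T\subseteq S$ if every sign pattern on $T$ is the restriction of a member of $\mathcal F$. We use two classical results.

- **Borsuk–Ulam theorem** [10]. A continuous odd map from the unit sphere of $\mathbb R^{p+1}$ into a real vector space of dimension at most $p$ has a zero.
- **Pajor's form of the Sauer–Shelah lemma** [11]. A family $\mathcal F$ shatters at least $|\mathcal F|$ sets.

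Put $p=q+1$, so that $\dim U\le p$. We prove the following claim.

**Claim.** *Every set $T$ shattered by $\mathcal L_m$ is the union of four concave sets and at most $10p$ further indices.*

There are at most $C^4(N+1)^{10p}$ sets of this form, so the Claim and Pajor's lemma give (5).

Step 1 follows the pattern of topological proofs of Kneser-type theorems [10]. Combining the Borsuk–Ulam theorem with averaging, as in Step 2, goes back to Bárány and Lovász [12]. Step 4 is an elementary variant of Talagrand's control by several points [13].

**Step 1. An odd map.** Let $\mathcal M_T$ consist of the moves in $\mathcal M$ supported in $T$. For $x\in\mathbb R^T$ and $v\in\mathcal M_T$ put

$$\mu_v(x)=\max\Big\{0,\ \min_{i:\,v_i\ne0}v_ix_i\Big\}.$$

Call $x$ *free* if $\mu_v(x)=0$ for all $v\in\mathcal M_T$. This property depends only on the signs of the coordinates, and it is preserved when some coordinates are replaced by zeros. It is also preserved under $x\to-x$, because $\mu_v(-x)=\mu_{-v}(x)$ and $\mathcal M_T=-\mathcal M_T$.

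Let $P$ be the orthogonal projection of $\mathbb R^N$ onto $U$. The map

$$G(x)=\sum_{v\in\mathcal M_T}\mu_v(x)\,Pv$$

from $\mathbb R^T$ to $U$ is continuous and odd.

We show that every zero $x$ of $G$ is free. Since $T$ is shattered, there is $s\in\mathcal L_m$ with $s_i=\operatorname{sign}x_i$ whenever $x_i\neq0$. Let $u\in U$ be a vector that witnesses (4) for this $s$. Each $v$ with $\mu_v(x)>0$ applies to $s$, and so $(u,v)>0$. On the other hand,

$$0=(u,G(x))=\sum_{v\in\mathcal M_T}\mu_v(x)\,(u,v).$$

Hence all $\mu_v(x)$ vanish.

**Step 2. Many sign vectors are free.** Give each $i\in T$ a label $\ell_i\in I=\{1,\dots,3p\}$ and a sign $\sigma_i=\pm1$. For a real polynomial $f$ of degree at most $p$, define $x(f)\in\mathbb R^T$ by

$$x(f)_i=\sigma_if(\ell_i).$$

These polynomials form a space of dimension $p+1$. Applying the Borsuk–Ulam theorem to $f\mapsto G(x(f))$, we find $f\ne0$ for which $x(f)$ is free. Among all nonzero $f$ with $x(f)$ free, choose one whose set $Z$ of roots in $I$ is largest. Then $|Z|\le p$.

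Suppose $|Z|<p$. The polynomials of degree at most $p$ vanishing on $Z$ form a space of dimension at least two. Choose $\tilde f$ in this space, not proportional to $f$. It is nonzero at some point of $I\setminus Z$. So there is a real $\tau$ for which $f+\tau\tilde f$ has a root in $I\setminus Z$. Take such a $\tau$ of least absolute value. At every point of $I$, the nonzero polynomial $f+\tau\tilde f$ either vanishes or has the sign of $f$. Thus $x(f+\tau\tilde f)$ is free, which contradicts the choice of $f$.

Consequently $|Z|=p$, and $f$ is proportional to $f_Z(y)=\prod_{j\in Z}(y-j)$. We have shown that for every choice of labels and signs, at least one of the vectors $x(f_Z)$ with $Z\subset I$, $|Z|=p$, is free. The number of these sets $Z$ is $\binom{3p}{p}\le(27/4)^p$.

Now choose all labels and signs independently and uniformly. For fixed $Z$, the coordinates of $x(f_Z)$ are independent, and each is zero, positive or negative with probability $1/3$. So the sign vector of $x(f_Z)$ is uniform in $\{-1,0,1\}^T$. The union bound over $Z$ shows that a uniformly random $\xi\in\{-1,0,1\}^T$ satisfies

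$$\Pr(\xi\text{ is free})\ge(4/27)^p. \tag{A1}$$

**Step 3. Many subsets of $T$ are concave.** Fix $S\subseteq T$, and regard the free sign vectors with support exactly $S$ as a family in $\{\pm1\}^S$. This family shatters only concave sets. Otherwise one of its members would coincide with some $v\in\mathcal M_T$ on the support of $v$, and would not be free. By Pajor's lemma, the size of the family is at most the number of concave subsets of $S$.

Hence, given that $\xi$ has support $S$, the probability that $\xi$ is free is at most the probability that a uniformly random subset $R$ of $S$ is concave. After averaging over $S$, the set $R$ contains each index of $T$ independently with probability $\frac23\cdot\frac12=\frac13$. From (A1) we obtain

$$\Pr(R\text{ is concave})\ge(4/27)^p. \tag{A2}$$

**Step 4. Four concave sets cover almost all of $T$.** Renumber the indices so that $T=\{1,\dots,n\}$. For $A\subseteq\{1,\dots,j\}$, let $\pi_j(A)$ be the probability that $A\cup(R\cap\{j+1,\dots,n\})$ is concave. If $A\subseteq\{1,\dots,j-1\}$, then

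$$\pi_{j-1}(A)=\tfrac23\,\pi_j(A)+\tfrac13\,\pi_j(A\cup\{j\})\le\pi_j(A). \tag{A3}$$

The inequality holds because subsets of concave sets are concave.

Start with four empty sets $A_1,\dots,A_4$ and process $j=1,\dots,n$ in turn. We follow the product $\Pi=\prod_{l=1}^4\pi_j(A_l)$. By (A2), its initial value, at $j=0$, is at least $(4/27)^{4p}$. The rules below never decrease it, so all its factors stay positive.

At step $j$ put $\rho_l=\pi_j(A_l)/\pi_{j-1}(A_l)$ and $\rho=\min_l\rho_l$. By (A3), $\rho\ge1$.

- If $\rho\le11/9$, add $j$ to one set $A_l$ with $\rho_l=\rho$. By (A3), its factor is multiplied by $3-2\rho$. Each of the other three factors is multiplied by at least $\rho$. The function $\rho^3(3-2\rho)$ equals $1$ at $\rho=1$, increases up to $\rho=9/8$, and then decreases to $6655/6561>1$ at $\rho=11/9$. So $\Pi$ does not decrease.
- If $\rho>11/9$, leave $j$ out of all four sets. Then $\Pi$ is multiplied by more than $(11/9)^4$.

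At the end $\Pi>0$. Since $\pi_n(A)$ is $1$ for concave $A$ and $0$ otherwise, all four sets are concave and $\Pi=1$. If $\beta$ indices were left out, then

$$1\ge(4/27)^{4p}\,(11/9)^{4\beta}.$$

Since $(11/9)^{10}>27/4$, it follows that $\beta\le10p$. This proves the Claim, and with it Theorem 1. ∎
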